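\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Nonlocal Poincar\'e inequalities]{Nonlocal Poincar\'e inequalities for arbitrary measures: sharp constants and characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mouhot, Russ and Sire proved a weighted fractional Poincar\'e inequality in $L^2$ for smooth densities satisfying a growth condition. We show that a weighted $L^p$ Poincar\'e inequality, for any probability measure on $\R^n$, implies a weighted nonlocal one for every radially nonincreasing kernel, with a universal constant. For the stable kernel we find the best dimension-free constant when $p=2$, and the best constant in every dimension when $p=1$. We also characterize the measures $\mu$ which satisfy the unweighted nonlocal inequality. For the kernel $|z|^{-n-\alpha}$ the condition is $\mu(B(x,1))\le C(1+|x|)^{-n-\alpha}$. For the exponentially tempered kernel it is Cheeger's inequality for the convolution of $\mu$ with the truncated kernel.
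\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to determine which probability measures on $\R^n$ satisfy a Poincar\'e inequality whose energy is an integral of differences, and with which weights and constants. The starting point is a theorem of Mouhot, Russ and Sire \cite[Theorem 1.2]{MRS}. Let $M=e^{-V}$ be a $C^2$ probability density such that, for some $\varepsilon>0$,
\begin{equation}\label{lyap}
\tfrac{1-\varepsilon}{2}|\nabla V|^2-\Delta V\longrightarrow+\infty\quad\text{at infinity},
\end{equation}
and let $0<\alpha<2$. Then there are $C,\delta>0$ such that, for $f$ in a dense class of functions with $\int fM=0$,
\begin{equation}\label{mrs}
\int f^2(1+|\nabla V|^\alpha)M\,dx\le C\iint\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,e^{-\delta|x-y|}M(x)\,dx\,dy .
\end{equation}

In what follows $\mu$ is an arbitrary Borel probability measure on $\R^n$ and $1\le p<\infty$. Functions are real, Borel and defined everywhere. We write $\mu f=\int f\,d\mu$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. A \emph{$p$-kernel} is a function $J(z)=j(|z|)$, where $j:(0,\infty)\to[0,\infty)$ is nonincreasing and not identically zero, and $\int\min(1,|z|^p)J(z)\,dz<\infty$. We set
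\[
\cE_{J,p}(f)=\iint|f(x)-f(y)|^pJ(x-y)\,dy\,d\mu(x),\qquad K=\min(J,1),\qquad N=K*\mu .
\]
Both $K$ and $N$ are integrable. The model kernels, for $0<\alpha<p$, $\delta\ge0$ and $R>0$, are
\[
J_{\alpha,\delta}(z)=|z|^{-n-\alpha}e^{-\delta|z|},\qquad J_\alpha^R(z)=|z|^{-n-\alpha}\1_{\{|z|<R\}} .
\]
By the \emph{nonlocal Poincar\'e inequality} we mean the existence of $C$ such that
\begin{equation}\label{NP}
\|f-\mu f\|_p^p\le C\,\cE_{J,p}(f)\qquad\text{for all }f\in L^1(\mu).
\end{equation}
This inequality improves itself, as shown in Appendix A.

\begin{pro}\label{self}
If \eqref{NP} holds, then, for all $f\in L^1(\mu)$,
\begin{equation}\label{NPN}
\int|f-\mu f|^pN\,dx\le C'\,\cE_{J,p}(f).
\end{equation}
If $j>0$ and $\liminf_{r\to\infty}j(r+1)/j(r)>0$, this weight is the largest possible at unit scale: any measure $\sigma$ which can replace $N\,dx$ in \eqref{NPN} satisfies $\sigma(B(x,1))\le C''N(x)$ for large $|x|$.
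\end{pro}

Our first theorem assumes only a classical inequality: for some Borel function $w:\R^n\to[0,\infty)$,
\begin{equation}\label{P}
\int|g-\mu g|^pw^p\,d\mu\le\int|\nabla g|^p\,d\mu\qquad\text{for all }g\in C_b^\infty(\R^n).
\end{equation}

\begin{theo}\label{main}
Assume \eqref{P}, and let $J$ be a $p$-kernel. Then, for all $f\in L^1(\mu)$,
\[
\int|f-\mu f|^p\,\Psi(w)\,d\mu\le6^p\,\cE_{J,p}(f),\quad\text{where}\quad
\Psi(s)=\int\min\Big(1,\frac{s|z|}{\sqrt n}\Big)^pJ(z)\,dz .
\]
\end{theo}

\begin{cor}\label{allp}
If \eqref{P} holds for one exponent with a constant weight $w>0$, then \eqref{NP} and \eqref{NPN} hold for every $p\in[1,\infty)$ and every $p$-kernel.
\end{cor}

\begin{rem}
For $J=J_\alpha^R$, integration over $|z|<\min(R,\sqrt n/s)$ gives
\[
\Psi(s)\ge\frac{|\mathbb S^{n-1}|}{p-\alpha}\Big(\frac s{\sqrt n}\Big)^{\alpha}\min\Big(1,\frac{sR}{\sqrt n}\Big)^{p-\alpha}.
\]
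By \cite[Proposition 1.1]{MRS}, condition \eqref{lyap} implies \eqref{P} with $p=2$ and $w^2=\lambda'(1+|\nabla V|^2)$ for some $\lambda'>0$. Hence \eqref{mrs} holds for every $\delta$, and even with $\1_{\{|x-y|<R\}}$ in place of the exponential, for every $R>0$. In each case $\int f^2N\,dx$ may be added to the left-hand side. Theorem \ref{main} thus carries out the three extensions mentioned in \cite[Remark 1.4]{MRS}: faster decay, general singularities, and $L^p$.
\end{rem}

For $p=2$ and $p=1$ we can find the best constants. Let $\gamma_t$ be the centered Gaussian density on $\R^n$ with covariance $t\,\mathrm{Id}$. By Bernstein's theorem, each $J_{\alpha,\delta}$ has the form
\begin{equation}\label{mix}
J=\int_0^\infty\gamma_t\,d\nu(t)
\end{equation}
for a positive measure $\nu$.

\begin{theo}\label{sharp}
Let $J$ be a $p$-kernel of the form \eqref{mix}, and let $f\in L^1(\mu)$.
\begin{itemize}
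\item[{\bf A.}] If $p=2$ and \eqref{P} holds, then
\[
\cE_{J,2}(f)\ge\int|f-\mu f|^2\,\Theta(w^2)\,d\mu,\quad\text{where}\quad\Theta(s)=\int_0^\infty\frac{ts}{1+ts}\,d\nu(t).
\]
For each $\nu$ and each constant weight $w^2\equiv\lambda>0$, no number larger than $\Theta(\lambda)$ is valid in all dimensions, even for Gaussian measures.
\item[{\bf B.}] If $p=1$, $h>0$, and $h\inf_c\|g-c\|_1\le\|\nabla g\|_1$ for all $g\in C_b^\infty$, then
\[
\cE_{J,1}(f)\ge\Big(\int(1-e^{-h|z_1|})J(z)\,dz\Big)\inf_c\|f-c\|_1 .
\]
In every dimension, equality holds when $\mu$ is the law $\frac h2e^{-h|x_1|}dx_1$ on the first coordinate axis and $f=\1_{\{x_1>0\}}$.
\end{itemize}
\end{theo}

Let $c_{n,\alpha}=\alpha2^{\alpha-1}\pi^{-n/2}\Gamma(\frac{n+\alpha}2)/\Gamma(1-\frac\alpha2)$ be the usual normalization of $(-\Delta)^{\alpha/2}$. The kernel $c_{n,\alpha}|z|^{-n-\alpha}$ corresponds to the measure $d\nu=\alpha2^{\alpha/2-1}\Gamma(1-\frac\alpha2)^{-1}t^{-1-\alpha/2}dt$, which does not depend on $n$. Assertion {\bf A} then reads
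\begin{equation}\label{stable}
c_{n,\alpha}\iint\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,dy\,d\mu(x)\ \ge\ 2^{\alpha/2}\,\Gamma\Big(1+\frac\alpha2\Big)\int|f-\mu f|^2w^\alpha\,d\mu ,
\end{equation}
and $2^{\alpha/2}\Gamma(1+\frac\alpha2)$ is the best dimension-free constant. For $f\in C_b^\infty$, letting $\alpha\to2$ gives back \eqref{P} without loss.

A classical inequality is not necessary for \eqref{NP}. Our last theorem gives necessary and sufficient conditions for two classes of kernels with $j>0$.
\begin{itemize}
\item[(S)] \emph{Subexponential kernels:} $j(r+1)/j(r)\to1$ as $r\to\infty$, and
\[
\eta(L):=\sup_{y}\frac1{K(y)}\int_{|z|>L,\ |y-z|>L}K(z)K(y-z)\,dz\xrightarrow[L\to\infty]{}0 .
\]
\item[(E)] \emph{Exponential kernels:}
\[
0<\liminf_{r\to\infty}\frac{j(r+1)}{j(r)}\le\limsup_{r\to\infty}\frac{j(r+1)}{j(r)}<1 .
\]
\end{itemize}
The kernel $J_{\alpha,\delta}$ satisfies (E) when $\delta>0$. The kernels $|z|^{-n-\alpha}e^{-\delta|z|^\beta}$ with $\delta\ge0$ and $0<\beta<1$ satisfy (S). Indeed, for them $K(z)K(y-z)\le CK(y)\big((1+|z|)^{-n-\alpha}+(1+|y-z|)^{-n-\alpha}\big)$.

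\begin{theo}\label{char}
Let $\mu$ be any probability measure and let $J$ be a $p$-kernel.
\begin{itemize}
\item[{\bf A.}] Under {\rm(S)}, inequality \eqref{NP} holds if and only if
\begin{equation}\label{ball}
\sup_{x\in\R^n}\ \frac{\mu(B(x,1))}{K(x)}<\infty .
\end{equation}
\item[{\bf B.}] Under {\rm(E)}, the following are equivalent:
\begin{itemize}
\item[(i)] inequality \eqref{NP};
\item[(ii)] $\inf_c\int|g-c|N\,dx\le C\int|\nabla g|N\,dx$ for some $C$ and all bounded Lipschitz $g$;
\item[(iii)] $\inf_c\int|g-c|^pN\,dx\le C\int|\nabla g|^pN\,dx$ for some $C$ and all bounded Lipschitz $g$.
\end{itemize}
\end{itemize}
Both statements remain true if \eqref{NP} is required only for $f\in C_b^\infty$.
\end{theo}

\begin{rem}
In both classes, the validity of \eqref{NP} depends neither on $p$ nor on the singularity of $J$ at the origin. For $J=|z|^{-n-\alpha}$ the criterion is
\[
\mu(B(x,1))\le C(1+|x|)^{-n-\alpha}.
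\]
A finite moment of order $n+\alpha$ is therefore sufficient. No smaller moment is, as shown by $\sum_{k\ge1}2^{-k}\delta_{x_k}$ with $|x_k|^{n+\alpha}=k2^k$.

If $\mu=e^{-V}dx$ with $V$ Lipschitz, and $J=J_{\alpha,\delta}$ with $\delta>\mathrm{Lip}(V)$, then $N$ is comparable to $e^{-V}$. So \eqref{NP} is then equivalent to the classical Poincar\'e inequality for $\mu$ itself. The same follows for $J_\alpha^R$, from $J_\alpha^R\le e^{\delta R}J_{\alpha,\delta}$ and Corollary \ref{allp}. For general $\mu$ we do not characterize \eqref{NP} when $J$ decays faster than exponentially.
\end{rem}

Several papers have improved on \cite{MRS}. Wang and Wang \cite{WW} proved \eqref{NP} for $p=2$ and $J=|z|^{-n-\alpha}$ when $\mu$ has a regular density bounded by $C(1+|x|)^{-n-\alpha}$, and showed that this decay is necessary within explicit families. J.~Wang \cite{JW} gave a sufficient condition for general kernels and $p>1$. Chen and Wang \cite{CW1} obtained the weight $e^{V-\delta|x|}(1+|x|)^{-n-\alpha}$ for $J_{\alpha,\delta}$ under a pointwise decay condition, and proved that an exponential moment is necessary for \eqref{NP} when $\delta>0$. In \cite{CW2} they treated $J_\alpha^1$ under a condition which, for $V=\lambda|x|$, requires $\lambda$ to be large. Gressman \cite[Corollary 1]{G} proved \eqref{NP} and \eqref{NPN} for all $p$ and $J=\1_{B(0,1)}$, assuming that $s|\nabla V|^2-\Delta V\ge\rho>0$ near infinity for some $s\in(0,1)$. His hypothesis implies the classical Poincar\'e inequality \cite{BBCG}, so Corollary \ref{allp} contains that result. His main theorem treats abstract spaces under an integral condition of Lyapunov type.

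The general criteria in these works are sufficient conditions on a density, and they do not yield sharp constants. To our knowledge, Theorem \ref{char} is the first necessary and sufficient condition for general measures, and the optimal constants of Theorem \ref{sharp} are new. One part of Theorem \ref{sharp} is close to a known result: for constant $w$, the inequality in {\bf A} also follows by integrating in $t$ the bound of Klartag and Ordentlich \cite[Theorem 1.1]{KO} on the maximal correlation between a random vector and its Gaussian perturbation. What {\bf A} adds is the weight and the optimality. The condition on $\eta$ in (S) comes from heat kernel asymptotics \cite{KS}.

The proofs use no functional calculus. At each scale we construct a regularization $g$ of $f$ such that $g-f$ and $\nabla g$ are bounded \emph{pointwise} by differences of $f$. These bounds can be integrated against any measure. We then apply the classical inequality to $g$ and integrate over the scales, as in the $K$-method of interpolation (see \cite{BS} for Lebesgue measure). For Theorem \ref{main} the regularization is an averaged median, which keeps the constant independent of both $n$ and $p$. The necessity of \eqref{ball} comes from one test function, a flattened translate of $K^{1/p}$. The implication (i)$\Rightarrow$(ii) adapts Ledoux's proof of Buser's inequality \cite{L}.

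\section{Pointwise estimates for regularizations of $f$}

No measure $\mu$ appears in this section. Let $v_n$ be the volume of the unit ball of $\R^n$, and put
\[
\Omega_r(x)=\frac1{v_nr^n}\int_{B(x,r)}|f(y)-f(x)|\,dy .
\]

\begin{lem}\label{median}
Let $f$ be bounded and $r>0$. There are a bounded Lipschitz function $g$ and a bounded continuous function $H$ such that $|\nabla g|\le H$ almost everywhere and, at every point,
\[
|g-f|\le\frac98\,\Omega_r,\qquad H\le\frac6r\sqrt{\frac n\pi}\ \Omega_r .
\]
\end{lem}

\begin{proof}
Adding a constant, we may assume that $0\le f\le b$. Set
\[
u_s(x)=\frac{|B(x,r)\cap\{f>s\}|}{v_nr^n},\qquad\chi(u)=3u^2-2u^3,\qquad g=\int_0^b\chi(u_s)\,ds .
\]
Thus $g(x)$ is the expected median of the values of $f$ at three independent uniform points of $B(x,r)$.

We first use an overlap estimate familiar from the study of the ball walk \cite{LoS}. Each line parallel to $x-x'$ meets $B(x,r)\setminus B(x',r)$ in a set of length at most $|x-x'|$. Hence $u_s$ is Lipschitz with constant $\kappa=v_{n-1}/(v_nr)$. By log-convexity of $\Gamma$,
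\[
\frac{v_{n-1}}{v_n}=\frac{\Gamma(\frac n2+1)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}\le\sqrt{\frac{n+1}{2\pi}}\le\sqrt{\frac n\pi}.
\]
The function $H=6\kappa\int_0^bu_s(1-u_s)\,ds$ is bounded and continuous. Since $\chi'(u)=6u(1-u)$ and $|\chi''|\le6$ on $[0,1]$,
\[
|g(x')-g(x)|\le H(x)|x'-x|+3b\kappa^2|x'-x|^2 .
\]
So $g$ is Lipschitz and $|\nabla g|\le H$ wherever $g$ is differentiable.

Finally, for $u\in[0,1]$ and $e\in\{0,1\}$ we have
\[
u(1-u)\le|u-e|,\qquad|\chi(u)-e|\le\tfrac98|u-e| ,
\]
because $3u-2u^2\le\frac98$ and $1-\chi(u)=\chi(1-u)$. Take $u=u_s(x)$ and $e=\1_{\{f(x)>s\}}$, and integrate in $s$. The two claimed bounds follow from
\[
\int_0^b\1_{\{f(x)>s\}}\,ds=f(x),\qquad\int_0^b\big|u_s(x)-\1_{\{f(x)>s\}}\big|\,ds=\Omega_r(x). \qedhere
\]
\end{proof}

From now on $G=(G_1,\dots,G_n)$ is a standard Gaussian vector. The next lemma is a form of the reverse Poincar\'e inequality for the heat semigroup.

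\begin{lem}\label{bessel}
Let $f$ be bounded and $g=\gamma_t*f$. Then, for all $x$,
\[
|g(x)-f(x)|^2+t|\nabla g(x)|^2\le\E\,|f(x+\sqrt tG)-f(x)|^2 .
\]
\end{lem}

\begin{proof}
The variable $F=f(x+\sqrt tG)-f(x)$ satisfies $\E F=g(x)-f(x)$ and $\E[FG]=\sqrt t\,\nabla g(x)$. Apply Bessel's inequality to the orthonormal family $1,G_1,\dots,G_n$.
\end{proof}

\begin{lem}\label{sets}
Let $t,h>0$ and $a=\E\big(1-e^{-h\sqrt t|G_1|}\big)$. Let $A$ be a Borel set and $u=\gamma_t*\1_A$. There is a $C^1$ function $g:\R^n\to[0,1]$ such that, at every point,
\[
a\big(|g-\1_A|+h^{-1}|\nabla g|\big)\le|u-\1_A| .
\]
\end{lem}

\begin{proof}
If $A$ or its complement is Lebesgue-null, take $g=u$. Otherwise $0<u<1$. Let $Z=\sqrt tG_1$ and $Q(s)=\mathbb P(Z>s)$, and define a smooth function $\ell$ by $u=Q(-\ell)$.

We have $|\nabla\ell|\le1$; this is due to Bakry and Ledoux \cite{BL}, and we recall the argument. Among events of given probability, the integral of $G\cdot e$ is largest on a superlevel set of $G\cdot e$. So, for a unit vector $e$ and with $\ell=\ell(x)$,
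\[
|Q'(\ell)|\,\partial_e\ell=\partial_eu=t^{-1/2}\,\E\big[\1_A(x+\sqrt tG)\,G\cdot e\big]\le t^{-1}\E\big[Z\1_{\{Z>-\ell\}}\big]=|Q'(\ell)| .
\]

For $s\ge0$ set
\[
T(s)=\frac ha\int_0^\infty e^{-hr}Q(s+r)\,dr .
\]
Then $T(0)=\frac12$, so the rule $T(-s)=1-T(s)$ extends $T$ to a decreasing $C^1$ function from $\R$ to $[0,1]$. We claim that
\begin{equation}\label{T}
a\big(T+h^{-1}|T'|\big)\le Q\quad\text{on }\R .
\end{equation}
On $[0,\infty)$, integration by parts gives $T'=hT-\frac haQ$, so \eqref{T} is an equality. Moreover $a|T'|\le|Q'|$ on $[0,\infty)$, since $|Q'|$ decreases there. Hence, for $s>0$,
\begin{align*}
a\big(T(-s)+h^{-1}|T'(-s)|\big)&=2a\big(T(0)-T(s)\big)+Q(s)\\
&\le2\big(Q(0)-Q(s)\big)+Q(s)=Q(-s),
\end{align*}
which proves \eqref{T}.

Let $g=T(-\ell)$, so that $|\nabla g|\le|T'(\ell)|=|T'(-\ell)|$. Outside $A$, apply \eqref{T} at $-\ell$. On $A$, apply it at $\ell$, noting that $1-g=T(\ell)$ and $1-u=Q(\ell)$.
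\end{proof}

\section{Control of $f-\mu f$ by the energy and proof of Theorems \ref{main} and \ref{sharp}}

By Lemma \ref{approx} in Appendix B, it is enough to consider bounded $f$. We shall use the layer-cake formulas
\begin{equation}\label{cake}
\begin{gathered}
\inf_c\|F-c\|_1=\|F-m\|_1=\int_\R\min\big(\mu(F>s),\mu(F\le s)\big)\,ds,\\
|F(x)-F(y)|=\int_\R\big|\1_{\{F>s\}}(x)-\1_{\{F>s\}}(y)\big|\,ds ,
\end{gathered}
\end{equation}
where $m$ is a median of $F$. The first one holds for any finite measure in place of $\mu$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r>0$, take $g$ and $H$ from Lemma \ref{median}, and write
\begin{equation}\label{split}
f-\mu f=f_0+f_1,\qquad f_0=(f-g)-\mu(f-g),\qquad f_1=g-\mu g .
\end{equation}
Then $\|f_0\|_p\le2\|f-g\|_p\le\frac94\|\Omega_r\|_p$, and $\|wf_1\|_p\le\|H\|_p$ by Lemma \ref{approx}. Since $\frac94+\frac6{\sqrt\pi}<6$,
\begin{equation}\label{scale}
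\Big\|\min\Big(1,\frac{rw}{\sqrt n}\Big)(f-\mu f)\Big\|_p\le\|f_0\|_p+\frac r{\sqrt n}\|wf_1\|_p\le6\,\|\Omega_r\|_p .
\end{equation}
Raise this to the power $p$, multiply by $v_nr^n$, and apply Jensen's inequality to $\Omega_r$. We obtain
\begin{multline*}
\int|f-\mu f|^p\int_{B(0,r)}\min\Big(1,\frac{w|z|}{\sqrt n}\Big)^pdz\,d\mu\\
\le6^p\int\!\!\int_{B(0,r)}|f(x+z)-f(x)|^p\,dz\,d\mu(x).
\end{multline*}
This is the theorem for the kernel $\1_{B(0,r)}$. In general $J=\int_0^\infty\1_{\{J>\tau\}}\,d\tau$, and each set $\{J>\tau\}$ is, up to a null set, either empty or a centered ball of finite radius. Both sides are linear in the kernel, so integration in $\tau$ ends the proof.
\end{proof}

\begin{rem}
Let $p=2$. Integrating the square of \eqref{scale} against $r^{-1-\alpha}dr$ gives
\[
\int|f-\mu f|^2w^\alpha\,d\mu\le C(n,\alpha)\int\!\!\int_0^\infty\Omega_r(x)^2\,\frac{dr}{r^{1+\alpha}}\,d\mu(x).
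\]
So the energy may be replaced by the smaller Strichartz functional $S_\alpha$ discussed at the end of \cite[Section 3]{MRS}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{allp}]
We use Cheeger's argument, in the form given to it for jump kernels in \cite{LaS}. Let $q$ be the exponent for which \eqref{P} holds. The function $K$ is a $q$-kernel. Theorem \ref{main}, applied to $\1_A$, gives
\[
2^{-q}\min\big(\mu(A),\mu(A^c)\big)\le\|\1_A-\mu(A)\|_q^q\le C\,\cE_{K,q}(\1_A)=C\,\cE_{K,1}(\1_A).
\]
By \eqref{cake}, $\|F\|_1\le C\,\cE_{K,1}(F)$ whenever $0$ is a median of $F$. Now let $f$ be bounded with median $0$, and take $F=|f|^{p-1}f$. For every $\varepsilon>0$, the mean value theorem and Young's inequality give
\[
|F(x)-F(y)|\le\varepsilon|f(x)|^p+C_\varepsilon|f(x)-f(y)|^p .
\]
Hence $\|f\|_p^p\le C\varepsilon\big(\int K\big)\|f\|_p^p+CC_\varepsilon\,\cE_{K,p}(f)$. For small $\varepsilon$ the first term is absorbed. Since $K\le J$ and $\|f-\mu f\|_p\le2\|f\|_p$, we get \eqref{NP}. Proposition \ref{self} then gives \eqref{NPN}.
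\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, Assertion {\bf A}]
Use \eqref{split} with $g=\gamma_t*f\in C_b^\infty$. By Lemma \ref{bessel}, \eqref{P} and the Cauchy--Schwarz inequality,
\begin{align*}
\cE_{\gamma_t,2}(f)&\ge\|f-g\|_2^2+t\|\nabla g\|_2^2\\
&\ge\int\big(f_0^2+tw^2f_1^2\big)\,d\mu\ge\int\frac{tw^2}{1+tw^2}\,(f_0+f_1)^2\,d\mu .
\end{align*}
Integration against $\nu$ proves the inequality.

For the optimality we may assume, after a dilation, that $\lambda=1$. Note that $\int\min(1,t)\,d\nu<\infty$, because $J$ is a $2$-kernel. Let $\mu$ be the standard Gaussian measure on $\R^n$, which satisfies \eqref{P} with $w\equiv1$. Consider the bounded odd function
\[
\varphi_n(x)=x_1\,\theta(|x|^2/n),\qquad\theta(s)=\min(1,1/s).
\]
Let $X\sim\mu$ be independent of $G$, and set
\[
Y=X+\sqrt tG,\qquad\rho_X=|X|^2/n,\qquad\rho_Y=|Y|^2/n .
\]
Then $\cE_{J,2}(\varphi_n)=\int e_n(t)\,d\nu(t)$, where $e_n(t)=\E|\varphi_n(Y)-\varphi_n(X)|^2$.

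By the law of large numbers, $\theta(\rho_X)\to1$ and $\theta(\rho_Y)\to1/(1+t)$ as $n\to\infty$. Since $0\le\theta\le1$, it follows that $\|\varphi_n\|_2\to1$ and
\[
e_n(t)\longrightarrow\E\Big|\frac{X_1+\sqrt tG_1}{1+t}-X_1\Big|^2=\frac t{1+t}.
\]
It remains to dominate $e_n$. By symmetry of the coordinates, $\E\varphi_n(Y)^2=\E[\rho_Y\theta(\rho_Y)^2]\le1$, and likewise for $X$. Thus $e_n\le4$. Next, $\theta$ is $1$-Lipschitz, so
\[
|\varphi_n(Y)-\varphi_n(X)|\le\sqrt t\,|G_1|+|X_1|\,|\rho_Y-\rho_X| .
\]
For $t\le1$, the variable $\rho_Y-\rho_X=\frac1n\sum_i(2\sqrt tX_iG_i+tG_i^2)$ has $L^4$ norm at most $C\sqrt t$, with $C$ absolute. Therefore $e_n(t)\le C\min(1,t)$ uniformly in $n$. By dominated convergence, $\cE_{J,2}(\varphi_n)/\|\varphi_n\|_2^2\to\Theta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, Assertion {\bf B}]
Let $A$ be a Borel set, and take $a$, $u$, $g$ as in Lemma \ref{sets}. The gradient of $g$ is bounded and continuous, so the hypothesis applies to $g$ by Lemma \ref{approx}. Hence
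\begin{align*}
a\min\big(\mu(A),\mu(A^c)\big)&=a\inf_c\|\1_A-c\|_1\le a\big(\|\1_A-g\|_1+h^{-1}\|\nabla g\|_1\big)\\
&\le\|u-\1_A\|_1=\cE_{\gamma_t,1}(\1_A).
\end{align*}
Since $a=\int(1-e^{-h|z_1|})\gamma_t(z)\,dz$, integration against $\nu$ proves the inequality for indicator functions. The general case follows from \eqref{cake}.

For the exponential law on the first axis, Fubini's theorem gives $h\|g-g(0)\|_1\le\|\partial_1g\|_1$, so the hypothesis holds. For $f=\1_{\{x_1>0\}}$ we have $\inf_c\|f-c\|_1=\frac12$ and $\int|f(x+z)-f(x)|\,d\mu(x)=\frac12(1-e^{-h|z_1|})$. This gives equality.
\end{proof}

\section{Conditions on $\mu$ and proof of Theorem \ref{char}}

We write $\cE=\cE_{J,p}$. Constants may now depend on $n$, $p$, $J$ and $\mu$. Under either (S) or (E), Lemma \ref{kernel} gives
\begin{equation}\label{SV}
K(a)\le C_LK(b)\quad\text{and}\quad N(a)\le C_LN(b)\qquad\text{whenever }|a-b|\le L .
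\end{equation}
Also $K\le J$ everywhere, and $J\le CK$ on $\{|z|\ge1\}$. We fix a ball $B_0$ with $\mu(B_0)\ge\frac12$.

The necessity of \eqref{ball} rests on the following test function.

\begin{lem}\label{test}
Assume {\rm(S)}, and let $\tau>0$. There is a bounded Lipschitz function $u>0$, constant on $B(0,1)$, such that $u^p\le CK$ and
\[
\Lambda(y):=\int|u(y-z)-u(y)|^pJ(z)\,dz\le\tau\,u(y)^p\qquad\text{for all }y .
\]
\end{lem}

\begin{proof}
Write $K(z)=k(|z|)$, with $k(0)=k(0^+)$. Let $v:[0,\infty)\to(0,\infty)$ be equal to $k^{1/p}$ at the integers, with $\log v$ affine in between. Then $v$ is nonincreasing and tends to $0$, and $v^p$ is comparable to $k$ by \eqref{SV}. By (S), the Lipschitz constant $\varepsilon_R$ of $\log v$ on $[R,\infty)$ tends to $0$ as $R\to\infty$.

Take $L,R\ge1$ with $\varepsilon_RL\le1$, and put
\[
u(y)=v(\max(|y|,R)).
\]
Then $u^p\le CK$ with $C$ independent of $R$, and $\log u$ is $\varepsilon_R$-Lipschitz. For $|z|\le L$ it follows that $|u(y-z)-u(y)|\le2\varepsilon_R|z|\,u(y)$. For $|z|>L$ we use $|u(y-z)-u(y)|^p\le u(y)^p+u(y-z)^p$, and distinguish two cases.

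If $|y|\le R$, then $u(y-z)\le u(y)$.

If $|y|>R$, then $u(y)^p$ is comparable to $K(y)$. Splitting according to whether $|y-z|>L$ or not, and using \eqref{SV}, we find
\begin{align*}
\int_{|z|>L}u(y-z)^pJ(z)\,dz&\le C\eta(L)K(y)+Cv(R)^p\int_{|y-z|\le L}K(z)\,dz\\
&\le\big(C\eta(L)+C_L'\,v(R)^p\big)\,u(y)^p .
\end{align*}
In both cases,
\[
\frac{\Lambda(y)}{u(y)^p}\le2\int_{|z|>L}J\,dz+C\eta(L)+(2\varepsilon_R)^p\int_{|z|\le L}|z|^pJ\,dz+C_L'\,v(R)^p ,
\]
where $C$ is independent of $L$ and $R$, and $C_L'$ is independent of $R$. Choose first $L$ large, then $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}, Assertion {\bf A}]
Assume that \eqref{NP} holds on $C_b^\infty$ with constant $C_0$. By Lemma \ref{approx}, it holds for bounded Lipschitz functions. Take $u$ from Lemma \ref{test} with $\tau=8^{-p}/C_0$. For $x_0\in\R^n$, let $f=u(\cdot-x_0)$. Then $\cE(f)\le\tau\|f\|_p^p$, so that
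\[
\|f-\mu f\|_p\le\tfrac18\|f\|_p .
\]
Averaging $\mu f\le|f-\mu f|+f$ over $B_0$ gives $\mu f\le2\|f-\mu f\|_p+\sup_{B_0}f$. Therefore
\[
\|f\|_p\le\|f-\mu f\|_p+\mu f\le\tfrac38\|f\|_p+\sup_{B_0}f .
\]
By \eqref{SV}, $\sup_{B_0}f^p\le CK(x_0)$ with $C$ independent of $x_0$. Hence
\[
u(0)^p\,\mu(B(x_0,1))\le\|f\|_p^p\le CK(x_0),
\]
which is \eqref{ball}.

The converse is a direct comparison, in the spirit of \cite{JW} and \cite[Section 1.3]{G}. Let $f$ be bounded, and let $c$ be its $\mu$-average over $B_0$. By Jensen's inequality and \eqref{SV},
\begin{equation}\label{Kweight}
\int|f(y)-c|^pK(y)\,dy\le2\int_{B_0}\!\int|f(y)-f(x)|^pK(y)\,dy\,d\mu(x)\le C\,\cE(f).
\end{equation}
Average the inequality $|f(x)-c|^p\le2^{p-1}\big(|f(x)-f(y)|^p+|f(y)-c|^p\big)$ over $y\in B(x,1)$, and integrate against $\mu$. Since $J\ge j(1)>0$ on the unit ball, this gives
\[
\|f-c\|_p^p\le C\,\cE(f)+C\int|f(y)-c|^p\,\mu(B(y,1))\,dy .
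\]
By \eqref{ball} and \eqref{Kweight}, the right-hand side is at most $C\,\cE(f)$. Finally, $\|f-\mu f\|_p\le2\|f-c\|_p$.
\end{proof}

\begin{rem}
Estimate \eqref{Kweight} holds for every $\mu$, under (S) or (E). If $p=2$, $\mu=M\,dx$ and $\int M^2/K<\infty$, the Cauchy--Schwarz inequality allows $c$ to be replaced by $\mu f$ in it. This recovers the weighted inequalities of \cite[Theorems 1.1 and 1.4]{CW1}, including the cases in which \eqref{NP} fails.
\end{rem}

\begin{proof}[Proof of Theorem \ref{char}, Assertion {\bf B}]
Fix a smooth probability density $\phi$ with compact support in $B(0,1)$.

\smallskip
(ii)$\Rightarrow$(iii). Let $m$ be a median of $g$ for $N\,dx$. Apply (ii) to $|g-m|^{p-1}(g-m)$, which has median $0$, and use H\"older's inequality.

\smallskip
(iii)$\Rightarrow$(i). Let $f$ be bounded and $g=\phi*f$. Since $\int\phi=1$ and $\int\nabla\phi=0$, we have, for all $x$ and $y$,
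\[
|g(y)-f(x)|^p+|\nabla g(y)|^p\le C\int_{B(y,1)}|f(b)-f(x)|^p\,db .
\]
Integrate against $K(y-x)\,dy\,d\mu(x)$. By \eqref{SV}, $\int_{B(b,1)}K(y-x)\,dy\le CJ(b-x)$, and so
\[
\iint|g(y)-f(x)|^pK(y-x)\,dy\,d\mu(x)+\int|\nabla g|^pN\,dy\le C\,\cE(f).
\]
By (iii) there is a constant $c$ with $\int|g-c|^pN\le C\,\cE(f)$. Now integrate
\[
|f(x)-c|^p\le2^{p-1}\big(|f(x)-g(y)|^p+|g(y)-c|^p\big)
\]
against the same measure. We get $\|f-c\|_p^p\le C\,\cE(f)$, hence \eqref{NP}.

\smallskip
(i)$\Rightarrow$(ii). We use \eqref{NP} only on $C_b^\infty$. Set
\[
D(F)=\iint_{|a-b|\le6}|F(a)-F(b)|\,N(a)\,da\,db .
\]
Let $A$ be a Borel set, and put
\[
g=\phi*\1_A,\qquad H_1(x)=\sup_{B(x,1)}|\nabla g|,\qquad H_2(y)=\sup_{B(y,2)}|\nabla g| .
\]
Then $0\le g\le1$ and $H_1\le C$. All constants below are independent of $A$.

We first show that
\begin{equation}\label{Eg}
\cE(g)\le C\int H_2N\,dy .
\end{equation}
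The small jumps satisfy
\[
\int_{|z|\le1}|g(x+z)-g(x)|^pJ(z)\,dz\le CH_1(x)^p\le CH_1(x).
\]
For $z=r\omega$ with $r>1$ and $|\omega|=1$, we have
\[
|g(x+z)-g(x)|^p\le|g(x+z)-g(x)|\le H_1(x)+\int_1^r|\nabla g(x+s\omega)|\,ds .
\]
By Lemma \ref{kernel}, $\int_s^\infty r^{n-1}j(r)\,dr\le Cs^{n-1}j(s)$ for $s\ge1$. Polar coordinates and Fubini's theorem therefore give
\[
\int_{|z|>1}|g(x+z)-g(x)|^pJ(z)\,dz\le CH_1(x)+C\int_{|z|>1}|\nabla g(x+z)|\,K(z)\,dz .
\]
Since $H_1(x)\le H_2(y)$ for $y\in B(x,1)$, both contributions are at most $C\int H_2(y)K(y-x)\,dy$. Integration against $\mu$ proves \eqref{Eg}.

Next, using again $\int\phi=1$ and $\int\nabla\phi=0$,
\begin{gather*}
H_2(y)\le C\iint_{B(y,3)\times B(y,3)}|\1_A(a)-\1_A(b)|\,da\,db,\\
|g(y)-\1_A(y)|\le C\int_{B(y,1)}|\1_A(b)-\1_A(y)|\,db .
\end{gather*}
With \eqref{SV} and $|g-\1_A|\le1$, these bounds yield
\[
\int H_2N+\int|g-\1_A|^pN\le C\,D(\1_A).
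\]
The proof of Proposition \ref{self}, applied to $g$, gives $\int|g-\mu g|^pN\le C\,\cE(g)$. Combining this with \eqref{Eg}, we obtain
\[
2^{-p}\min\Big(\int_AN,\int_{A^c}N\Big)\le\int|\1_A-\mu g|^pN\le C\,D(\1_A).
\]
By \eqref{cake}, $\inf_c\int|F-c|N\le C\,D(F)$ for every bounded $F$. If $F$ is also Lipschitz, then
\[
|F(a+z)-F(a)|\le|z|\int_0^1|\nabla F(a+sz)|\,ds
\]
for almost every $(a,z)$. So $D(F)\le C\int|\nabla F|N$ by \eqref{SV}, and (ii) follows.
\end{proof}

\section{Appendix A: Self-improvement of the nonlocal inequality}

\begin{proof}[Proof of Proposition \ref{self}]
Integrate
\[
|f(y)-\mu f|^p\le2^{p-1}\big(|f(y)-f(x)|^p+|f(x)-\mu f|^p\big)
\]
against $K(y-x)\,dy\,d\mu(x)$. This gives
\[
\int|f-\mu f|^pN\,dy\le2^{p-1}\Big(\cE_{J,p}(f)+\|f-\mu f\|_p^p\int K\Big),
\]
so \eqref{NP} implies \eqref{NPN}.

For the second statement, let $\zeta$ be smooth, with $\1_{B(0,1)}\le\zeta\le\1_{B(0,2)}$. Then
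\[
\int|\zeta(a+z)-\zeta(a)|^pJ(z)\,dz\le CK(a)\qquad\text{for all }a .
\]
Indeed, the left-hand side is bounded, which settles the case $|a|\le3$. For $|a|>3$ it is at most $\int_{B(-a,2)}J$, and \eqref{SV} applies. Thus $f=\zeta(\cdot-x)$ satisfies $\cE_{J,p}(f)\le CN(x)$. For large $|x|$ we have $\mu f\le\frac12$, and then $\sigma(B(x,1))\le2^p\int|f-\mu f|^p\,d\sigma\le CN(x)$.
\end{proof}

\section{Appendix B: Technical lemmas}

\begin{lem}\label{approx}
\begin{itemize}
\item[(a)] An inequality $\int|f-\mu f|^p\,d\sigma\le C\,\cE_{J,p}(f)$ which holds for bounded $f$ holds for all $f\in L^1(\mu)$. If it holds on $C_b^\infty$, it holds for bounded Lipschitz $f$.
\item[(b)] Let $g$ be bounded and Lipschitz, and let $H$ be bounded and continuous, with $|\nabla g|\le H$ almost everywhere. Then \eqref{P} implies $\|w(g-\mu g)\|_p\le\|H\|_p$, and the hypothesis of Theorem \ref{sharp}\,{\bf B} implies $h\inf_c\|g-c\|_1\le\|H\|_1$.
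\end{itemize}
\end{lem}

\begin{proof}
(a) The truncations $f_m=\max(-m,\min(f,m))$ satisfy $\cE_{J,p}(f_m)\le\cE_{J,p}(f)$ and $\mu f_m\to\mu f$, so Fatou's lemma applies. If $f$ is bounded and Lipschitz, its mollifications $\phi_\varepsilon*f$ converge uniformly to $f$, and their differences are bounded by $C\min(1,|x-y|)$. Their energies therefore converge to that of $f$, and Fatou's lemma applies again.

(b) The functions $\phi_\varepsilon*g\in C_b^\infty$ converge uniformly to $g$. Their gradients are bounded everywhere by $\phi_\varepsilon*H$, which converges to $H$ boundedly and at every point. Pass to the limit, using Fatou's lemma on the left.
\end{proof}

\begin{lem}\label{kernel}
Let $J$ be a $p$-kernel with $j>0$. If $\liminf_{r\to\infty}j(r+1)/j(r)>0$, then \eqref{SV} holds. If $\limsup_{r\to\infty}j(r+1)/j(r)<1$, then $\int_s^\infty r^{n-1}j(r)\,dr\le Cs^{n-1}j(s)$ for all $s\ge1$.
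\end{lem}

\begin{proof}
The function $k=\min(j,1)$ is positive, bounded and nonincreasing, and it equals $j$ near infinity. In the first case, $k(r+1)\ge c\,k(r)$ for some $c>0$ and all $r\ge0$. Iteration gives \eqref{SV} for $K$, and convolution with $\mu$ gives it for $N$.

In the second case, $j(r+1)\le q\,j(r)$ for some $q\in(0,1)$ and all $r\ge r_0$. By monotonicity, $j(s+\rho)\le q^{\rho-r_0-1}j(s)$ for all $s,\rho>0$. Since $(s+\rho)^{n-1}\le s^{n-1}(1+\rho)^{n-1}$ for $s\ge1$, integration in $\rho$ gives the claim.
\end{proof}

\end{document}
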